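# Matter-Wave Diffraction Beyond the Reach of Any Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms coupled by microwaves to a state-selective optical lattice have been reported to diffract without a diffracting potential. The evidence excluded the adiabatic potentials and a simple absorptive grating, but not others. We exclude periodic potentials of arbitrary strength, shape and time dependence, with loss or gain. For every nonzero coupling and lattice depth, every detuning and every pulse length, no such potential gives the correct diffraction amplitudes. We also derive two laws that constrain populations alone. A sum rule for the transmission is violated at the published parameters. An inequality with a sharp constant, obtained from a dispersion relation in the incident momentum, bounds the error of any potential from below, whatever its strength.

---

A diffraction pattern is usually read as a picture of a potential. Crystallography rests on this reading, and so does the diffraction of particles by standing light waves [1,2]. Even the anomalous transmission of x-rays and atoms through absorbing crystals [3,4] is captured once the potential is allowed to be complex.

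Reeves *et al.* [5] reported an exception. They coupled a free condensate to the orbitals of a state-selective lattice and saw the zeroth order empty while the higher orders stayed almost dark. From this, and from the failure of the Born-Oppenheimer approximation, they concluded that no diffracting potential can be defined. Later work on this system has treated matter-wave emission, polaritons and multiband spectra [6–8], but to our knowledge the conclusion has not been proved. Eliminating a channel gives a nonlocal operator [9], yet nonlocal operators often have local equivalents [10]. An exact time-dependent potential exists for each individual nonadiabatic trajectory [11], and strong time-dependent potentials can steer waves with great freedom [12].

In this paper we prove the conclusion against complex, time-dependent potentials with no limit on their strength. It holds at all parameter values, including strong coupling (Theorem 2). It can be seen in populations alone (Theorems 1 and 3), and it survives finite errors (Theorem 4).

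We use the single-particle model of Ref. [5], with $\hbar=1$, $x=2kz$, momenta in units of $2\hbar k$, and energies in units of $4E_r$:

$$H=-\partial_x^2+g\sigma_x+[V_0\sin^2(x/2)-\delta]\,\Pi .\tag{1}$$

Here $\Pi=|r\rangle\langle r|$ projects on the state that sees the lattice, $g=\Omega/2>0$, and $V_0>0$. An atom enters in the free state $|b\rangle$ with momentum $p$. Order $n$ has momentum $p+n$ and, relative to the incident wave, energy $\varepsilon_n=n^2+2pn$. On this ladder of orders,

$$(H\psi)_n=(\varepsilon_n+h)\psi_n+v\Pi(\psi_{n-1}+\psi_{n+1}),$$

with $h=g\sigma_x+\Delta\Pi$, $\Delta=V_0/2-\delta$ and $v=-V_0/4$. A pulse of length $\tau$ has the symmetric diffraction matrix $K_{mn}=\langle b,m|e^{-iH\tau}|b,n\rangle$.

By a *potential* we mean any complex $W(x,t)=\sum_nW_n(t)e^{inx}$ with $A=\int_0^\tau\sum_n|W_n|\,dt<\infty$. It may depend on all parameters of the pulse, but not on the incident wave. Its propagator obeys

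$$i\dot U_{mn}=\varepsilon_mU_{mn}+\sum_jW_{m-j}U_{jn},\qquad U(0)=1 .$$

We use the submultiplicative norm $\|X\|=\sum_j\sup_n|X_{n+j,n}|$, in which $\|U^{\pm1}\|\le e^A$. For either $U$ or $K$, the amplitudes $a_n(t,p)$ form column 0, the populations are $P_n=|a_n|^2$, and the transmission is $T=\sum_nP_n$. Entry $(m,n)$ equals $e^{-i\varepsilon_nt}a_{m-n}(t,p+n)$, so the amplitudes determine the whole matrix.

A single incident wave is not enough for our purpose. As long as $\psi_b$ has no node, the potential $W=g\psi_r/\psi_b$ reproduces it exactly. This potential has gain wherever atoms return from $|r\rangle$. A convincing argument should therefore allow gain and compare different momenta.

We first determine how the dressed lattice acts on fast atoms. Truncate the ladder to $|n|\le6$. Then $H/2p$ is a perturbation, linear in $1/p$, of the matrix with diagonal blocks $n$. Analytic perturbation theory [13] gives a unitary $J$, analytic in $1/p$, with $HJ=J\bigoplus_j(\varepsilon_j+h_j)$ and $J_{jj}=1+O(p^{-2})$. For $m\ne j$,

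$$(\varepsilon_j-\varepsilon_m)J_{mj}=v\Pi(J_{m-1,j}+J_{m+1,j})+hJ_{mj}-J_{mj}h_j .$$

Hence $J_{mj}=O(p^{-|m-j|})$ and $J_{j\pm1,j}=\mp v\Pi/2p+O(p^{-2})$. The diagonal blocks then give $h_j=h+O(p^{-2})$ for $|j|\le5$. Since $\langle b|\Pi=0$, the $b$ row is one order smaller than the full block:

$$\langle b|J_{j\pm1,j}=\Lambda\langle r|+O(p^{-3}),\qquad \Lambda=gv/4p^2,$$

and $\langle b|J_{mj}=O(p^{-3})$ for $|m-j|\ge2$. A wave launched in order 0 or 1 reaches orders $\pm6$ with amplitude $O(p^{-5})$. By Duhamel's formula, this also bounds the truncation error.

Put $u=e^{-ih\tau}$ and $\zeta_j=e^{-i\varepsilon_j\tau}$. Summing over the blocks $j$, we obtain, as $p\to\pm\infty$,

$$\begin{aligned}K_{00}&=F(1/p)+\Lambda^2u_{rr}(\zeta_1+\zeta_{-1})+O(p^{-5}),\\ K_{\pm1,0}&=\Lambda u_{br}(1+\zeta_{\pm1})+O(p^{-3}),\\ K_{11}&=\zeta_1u_{bb}+O(p^{-2}).\end{aligned}\tag{2}$$

Here $F$ is analytic at 0 and equals $u_{bb}+O(p^{-2})$. The remaining entries of columns 0 and 1 have absolute sums $O(p^{-3})$ and $O(p^{-2})$, respectively. In particular $T(p)=T_\infty+O(p^{-2})$, locally uniformly in the parameters, where

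$$T_\infty=1-\frac{\Omega^2}{\Omega^2+\Delta^2}\sin^2\!\Big(\frac\tau2\sqrt{\Omega^2+\Delta^2}\Big).\tag{3}$$

For a potential, the transmission of fast atoms constrains that of slow ones.

**Theorem 1 (sum rule).** *Let a potential satisfy $\int_0^\tau\sum_n|nW_n|\,dt<\infty$. Then $T_\infty=\lim_{|n|\to\infty}T(p+n)$ exists and is positive, and*

$$\liminf_{N\to\infty}\prod_{|n|\le N}\frac{T(p+n)}{T_\infty}\ge1 .\tag{4}$$

*Proof.* Put $c=\exp(-i\int_0^tW_0)$ and $S=e^{i\varepsilon t}U/c$. Then $i\dot S=\tilde WS$, where $\tilde W$ has zero diagonal. Each diagonal of $\int_0^t\tilde W$ tends to zero along the ladder by the Riemann-Lebesgue lemma, so this operator is compact. Every Dyson term contains it as a factor. Thus $S-1$ is compact and norm continuous in $t$, and $T_\infty=|c|^2$.

Let $Q$ project on $|n|\le N$, and let $Q'=1-Q$. Then $Q'SQ\to0$ in operator norm, uniformly in $t$. The identity $(QS^{-1}Q)(QSQ)=Q-QS^{-1}Q'SQ$ bounds $(QSQ)^{-1}$ uniformly for large $N$. Moreover,

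$$i\,\partial_t\ln\det QSQ=\mathrm{tr}\big[Q\tilde WQ'\cdot Q'SQ\cdot(QSQ)^{-1}\big].$$

The first factor has trace norm at most $\sum_n|nW_n|$, so $\det QSQ\to1$. Column $n$ of $S$ has squared length $T(p+n)/T_\infty$. Hadamard's determinant inequality now gives (4). ∎

This argument combines Liouville's formula with a finite-section limit of Szegő type [14]. It extends the familiar balance between anomalous absorption and anomalous transmission [3,4] to any number of beams and any time dependence.

The dressed lattice has no such balance. At the times $\tau_j=2\pi j/\sqrt{\Omega^2+\Delta^2}$, Eq. (3) gives $T_\infty=1$, while $T\le1$ at every momentum. The product (4) at $p=0$ is then at most $T(0)$.

To bound $T(0)$, tune $\delta$ to the lattice ground state $|\phi\rangle$, whose overlap with the flat wave is $\gamma$. The states $|\pm\rangle=(|b,0\rangle\pm|r,\phi\rangle)/\sqrt2$ have $\langle H\rangle_\pm=\pm\gamma g$ and $\langle H^2\rangle_\pm=g^2$. Because $H$ is real,

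$$-\mathrm{Im}\,\langle r,\phi|e^{-iH\tau}|b,0\rangle=\tfrac12\big(\langle\sin H\tau\rangle_+-\langle\sin H\tau\rangle_-\big).$$

The inequality $\sin s\ge s-s^2/\pi$ holds for all real $s$. It follows that

$$T(0)\le1-\big[\gamma g\tau-(g\tau)^2/\pi\big]^2\qquad(g\tau\le\pi\gamma).\tag{5}$$

The nominal values in Ref. [5] are $V_0/2\pi=111$ kHz, $\delta/2\pi=19.2$ kHz, $\Omega/2\pi=16.9$ kHz and $\gamma=0.72$. They give $\tau_1=25\ \mu$s and $g\tau_1=1.33$. The product is therefore below $0.85$, whereas (4) requires at least 1. Since $T-T_\infty=O(p^{-2})$, the product is continuous in the parameters, and the violation persists nearby.

To cover all parameters we need a finer property of potentials. Split the ladder into $n\le0$ (label $-$) and $n>0$ (label $+$), and define

$$d(t,p)=U_{00}-U_{0+}U_{++}^{-1}U_{+0}.\tag{6}$$

Call a potential *dominated* if, for some $\eta<1$,

$$\alpha(t,p)\equiv\sum_{n\ne0}\sqrt{P_n/P_0}\le\eta\quad\text{for all real }p\text{ and }t\le\tau.\tag{7}$$

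This is a condition on the populations and places no bound on $A$. We write $H^\infty$ for the boundary values of bounded analytic functions on $\mathrm{Im}\,p>0$.

**Lemma.** *(a) For every potential there is a $p_0$ with the following properties. For real $|p|\ge p_0$, $\|U_{++}^{-1}\|\le e^{2A}$. The function $d$ extends to a bounded continuous function on $\{\mathrm{Im}\,p\ge0,\ |p|\ge p_0\}$ that is analytic inside.*

*(b) For a dominated potential, $\ln d\in H^\infty$, with the branch continued from $t=0$.*

Analyticity of triangular factors is the basic mechanism of inverse scattering [15–17]. We need a version for periodic, complex and large potentials.

*Proof.* Let $R=U_{-+}U_{++}^{-1}$, and let $y$ be column 0 of $U_{--}-RU_{+-}$, so that $d=y_0$. Differentiation gives

$$\begin{aligned}i\dot R&=\varepsilon_-R-R\varepsilon_++W_{-+}+W_{--}R-RW_{++}-RW_{+-}R,\\ i\dot y&=(\varepsilon_-+W_{--}-RW_{+-})\,y,\end{aligned}\tag{8}$$

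which we read as integral equations. Free motion multiplies $R_{mn}$ by $e^{i(\varepsilon_n-\varepsilon_m)t}$ and $y_m$ by $e^{-i\varepsilon_mt}$. Since $m\le0<n$, both factors are analytic and bounded by 1 for $\mathrm{Im}\,p\ge0$.

(a) The source term generated by $W_{-+}$ has finitely many entries on each diagonal, each a Laplace transform of some $W_j$. By the Riemann-Lebesgue lemma and dominated convergence, its norm tends to zero as $|p|\to\infty$ in the half-plane, uniformly in $t$. Choose $p_0$ so that this norm is at most $e^{-3A}$.

By Gronwall's inequality, the Picard iterates for $R$ then have norm at most 1, and they converge uniformly. So does the Dyson series for $y$, which gives the analytic extension. For real $p$, uniqueness shows that $U_{-+}=RU_{++}$ and $i\dot U_{++}=(\varepsilon_++W_{++}+W_{+-}R)U_{++}$. This bounds the inverse.

(b) Write $U=(1+M)D$, where $D$ is the diagonal of $U$. By (7), the absolute column sums of $M$ are at most $\eta$. Also $|a_0|\ge e^{-A}/2$, because $\|U^{-1}\|\le e^A$. Hence $R=M_{-+}(1+M_{++})^{-1}$ has column sums at most $\eta/(1-\eta)$ for all real $p$ and all $t$.

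This bound lets us divide $[0,\tau]$ into finitely many steps, on each of which Picard iteration converges in the column-sum norm, uniformly in $p$. The class $H^\infty$ is preserved by products, time integrals and bounded pointwise limits. Thus all entries of $R$ and $y$ lie in $H^\infty$.

Finally,

$$d=a_0(1-\lambda),\qquad\lambda=M_{0+}(1+M_{++})^{-1}M_{+0}.$$

Expanding the inverse writes $\lambda$ as a sum over paths that leave order 0 and first return to it. Give a step $n\to m$ the weight $|M_{mn}|$. By induction on the maximal length, the paths from any $n\neq0$ to 0 have total weight at most $\eta$. Hence $|\lambda|\le\eta^2$, and $|d|$ is bounded below. By (8), $d$ is continuous in $t$ in the supremum norm, and $d(0)=1$. Its logarithm can therefore be continued in short time steps by the power series of $\ln(1+s)$, which stays in $H^\infty$. ∎

**Theorem 2.** *For every $\Omega>0$, $V_0>0$, real $\delta$ and $\tau>0$, no potential reproduces the amplitudes $a_n(\tau,p)$ of the dressed lattice for all $n$ and $p$.*

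*Proof.* Suppose $U(\tau,p)=K(\tau,p)$ for all $p$. By part (a), $K_{++}^{-1}$ is bounded for large $|p|$. Let $e_1$ be the unit vector of order 1. Since $K_{++}e_1=K_{11}e_1+O(p^{-2})$, we must have $u_{bb}\ne0$ and $K_{++}^{-1}e_1=e_1/K_{11}+O(p^{-2})$. Equations (2) and (6) then give

$$\begin{aligned}d&=K_{00}-K_{10}^2/K_{11}+O(p^{-5})\\&=\tilde F(1/p)+\frac{C_+e^{2ip\tau}+C_-e^{-2ip\tau}}{p^4}+O(p^{-5}),\end{aligned}$$

with $\tilde F$ analytic at 0. The coefficient $C_-$ comes from the terms in $\zeta_1$:

$$C_-=\frac{g^2v^2e^{-i\tau}}{16}\Big(u_{rr}-\frac{u_{br}^2}{u_{bb}}\Big)=\frac{g^2v^2e^{-i\tau}}{16}\,\frac{\det u}{u_{bb}} .\tag{9}$$

It never vanishes, because $u$ is unitary.

The function $f=d-\tilde F-C_+e^{2ip\tau}/p^4$ is bounded and analytic in the region of part (a), after enlarging $p_0$ if necessary. Consider

$$I(s)=\int_{|p|\ge p_0}f(p)\,p^{-2}e^{isp}\,dp .$$

For $s>0$, Cauchy's theorem turns this into an integral over the semicircle $|p|=p_0$, so $I$ is smooth. On the real axis, however, $f=C_-e^{-2ip\tau}/p^4+O(p^{-5})$. The remainder contributes a five times continuously differentiable function to $I$. The first term contributes one whose fifth derivative jumps at $s=2\tau$. This is a contradiction. ∎

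The potential here may be designed anew for each pulse length, and nothing is assumed about its effect at intermediate times.

Part (b) of the Lemma turns this obstruction into an inequality for populations. Let $\lambda'$ be defined like $\lambda$, using the negative orders. Let $\rho(p)$ be the total weight, at time $\tau$, of the first-return paths that stay on one side of order 0. The step weights are

$$|M_{mn}|=\sqrt{P_{m-n}(p+n)/P_0(p+n)},$$

so $\rho$ depends only on populations. The path bound above gives

$$|\lambda|+|\lambda'|\le\rho\le\eta\,\alpha(\tau,p)\le\eta^2 .$$

**Theorem 3 (dispersion relation).** *For a dominated potential,*

$$\ln a_0+\ln(1-\lambda)\in H^\infty,\qquad\ln a_0+\ln(1-\lambda')\in\overline{H^\infty}.\tag{10}$$

*If $\langle\cdot\rangle$ and $\mathrm{sd}$ denote the mean and standard deviation over any Lorentzian distribution of $p$, then*

$$\mathrm{sd}[\ln P_0]\le\sqrt2\,\big\langle\ln^2(1-\rho)\big\rangle^{1/2}.\tag{11}$$

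*The constant $\sqrt2$ is optimal.*

*Proof.* Equation (10) is part (b) together with its mirror image under $x\to-x$. A Lorentzian is the uniform measure on the circle under a conformal map of the half-plane to the disk. Let $\mathcal P$ project on the strictly positive Fourier modes of that circle. By (10), $\mathcal P$ annihilates $\ln P_0+\overline{\ln(1-\lambda)}+\ln(1-\lambda')$. Since $\ln P_0$ is real,

$$\mathrm{sd}[\ln P_0]^2=2\big\langle|\mathcal P\ln P_0|^2\big\rangle\le2\big\langle(|\ln(1-\lambda)|+|\ln(1-\lambda')|)^2\big\rangle .$$

The sum in parentheses is at most $-\ln(1-\rho)$, which proves (11).

For optimality, take $W=(s/\pi)e^{i(x-t)}$ on $[0,\pi]$, $W=(s/\pi)e^{-i(x-t)}$ on $[L,L+\pi]$, and zero otherwise. With $\mathrm{sinc}\,q=\sin q/q$, the leading order in $s$ gives

$$\ln P_0=-2s^2\,\mathrm{sinc}^2(\pi p)\cos2pL,\qquad\rho=s^2[\mathrm{sinc}^2(\pi p)+\mathrm{sinc}^2(\pi p-\pi)].$$

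For a Lorentzian at $p=0$ whose width $w$ obeys $1/L\ll w\ll1$, both sides of (11) approach $\sqrt2s^2$. ∎

In words, a potential cannot filter velocities unless it also diffracts. Relation (10) determines $a_0$, up to a constant factor, from the ratios $a_n/a_0$.

For moderate diffraction this is the only constraint, if the potential may act on the whole time axis. Suppose the ratios $e^{i\varepsilon_n\tau}a_n/a_0$, $n\ne0$, are Fourier transforms of functions whose $L^1$ norms sum to less than $2\ln2-1$. Matrices of the form $X_{m-n}(p+n)$ with this sum as norm, together with the identity, form a Banach algebra. The first Born term $Z$ maps zero-mean potentials isometrically onto its off-diagonal elements.

Write the interaction-picture propagator as $1+Z+G(Z)$. On the ball $\|Z\|\le a$, the Dyson series gives $\|G\|\le e^a-1-a$ and the Lipschitz constant $e^a-1$. The prescribed ratios, collected in $M$, are obtained when

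$$Z=M+MG_{\rm diag}-G_{\rm off}.$$

For $a$ just below $\ln2$, the right side is a contraction of the ball into itself. The resulting potential is dominated, with $\eta=e^a-1$, and obeys (10) by truncation in time. Its mean $W_0$ can be chosen to supply the free constant. Within this class, (10) is thus necessary and sufficient for a potential to exist.

We now return to the dressed lattice and allow for errors. For a scan of the pulse length, the smallest mismatch that any potential can achieve is

$$\mathcal D(\tau)=\inf_W\ \sup_{t\le\tau,\ p}\ \sum_n\Big|\sqrt{P_n^{W}}-\sqrt{P_n^{K}}\Big| .$$

No domination or bound on $A$ is imposed in the infimum.

**Theorem 4.** *(a) On resonance with the lowest orbital, with $0.71\le\gamma\le0.73$ as in Ref. [5] and $\Omega\tau\ge2\pi/3$,*

$$\liminf_{\Omega\to0}\mathcal D\ge0.05 .$$

*(b) There is an absolute constant $c_0>0$ such that, for all parameters,*

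$$\mathcal D(\tau)\ge c_0\,\frac{\Omega^2V_0^2}{(1+\Omega+V_0+|\delta|+1/\tau)^4}.\tag{12}$$

*Proof.* (a) Since $\mathcal D$ cannot decrease with $\tau$, take $g\tau=\pi/3$. The norm of $\psi_r$ grows at a rate of at most $g\|\psi_b\|$, so $\|\psi_r\|\le\sin gt$. Duhamel's formula then gives

$$|1-a_0|^2+\sum_{n\ne0}|a_n|^2\le(1-\cos gt)^2\le\tfrac14 .$$

Hence $|a_0|-|a_n|>0.29$ for each single $n\ne0$.

The $bb$ block of $[H,e^{-iHt}]=0$ gives $\sum_n\varepsilon_n^2|a_n|^2\le4g^2$. By Cauchy-Schwarz, the orders $n\ne0$ with $|2p+n|\ge1/2$ have $\sum|a_n|=O(g)$, uniformly in $p$. At most one diffracted order is left over, and none if $|p|<1/4$. For small $g$, every potential with mismatch at most $0.05$ is therefore dominated, with $\eta$ bounded away from 1.

Near $p=0$, the lowest band is detuned by $-\kappa p^2+O(p^4)$. Here $\kappa>0$ by second-order perturbation theory, because $\phi$ is not constant. All other levels are separated from the resonant pair by a gap, and their effect is $O(g)$. At fixed $\xi=\kappa p^2\tau/2$, we thus obtain the Rabi line shape

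$$P_0^K\to1-\theta^2\,\mathrm{sinc}^2\sqrt{\theta^2+\xi^2},\qquad\theta=\gamma g\tau .\tag{13}$$

For the stated $\gamma$, the limit of $|a_0|$ is at least $0.72$ everywhere, at most $0.765$ for $\xi\le1/2$, and at least $0.985$ for $\xi\ge5/2$.

Centre the Lorentzian at $p=0$, with its half-width at $\xi=\sqrt5/2$. Each of the last two sets has weight $(2/\pi)\arctan5^{-1/4}>3/8$. For a potential with mismatch at most $0.05$, the left side of (11) is asymptotically at least

$$\sqrt{3/16}\cdot2\ln(0.935/0.815)>0.118 .$$

At fixed $\xi$ we also have $\rho\le\alpha\le0.05/0.72+o(1)$. By dominated convergence, the right side is asymptotically at most $-\sqrt2\ln(1-0.05/0.72)<0.102$. No such potential exists.

(b) Let $t=c/(1+\Omega+V_0+|\delta|+1/\tau)$, with $c$ a small absolute constant, and put $\beta=g^2v^2t^4$. Expand $K$ in a Dyson series about free motion. All bounds below are uniform in $p$.

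A diffracted $b$ amplitude needs at least two factors $g$ and one factor $v$. Hence $\sum_{n\ne0}|a_n|=O(g^2|v|t^3)$ up to time $t$. A $p$-dependent term in $a_0$ needs at least two of each, so

$$a_0=u_{bb}(t)+g^2v^2\sum_\pm\int_0^t\frac{(t-s)^3}{6}\,e^{-i\varepsilon_{\pm1}s}\,ds+O(c\beta).$$

Consequently,

$$\ln P_0^K=\mathrm{const}+\tfrac23\beta\int_0^1(1-s)^3\cos(2pts)\,ds+O(c\beta).$$

The integral is a fixed, nonconstant function of $pt$. For the centred Lorentzian of half-width $1/t$, we get $\mathrm{sd}[\ln P_0^K]\ge c_1\beta-O(c\beta)$, with an absolute constant $c_1>0$.

A potential with mismatch $m\le\beta$ is dominated up to time $t$, with $\eta^2=O(g^4v^2t^6)=O(c^2\beta)$. Its $\ln P_0$ differs from $\ln P_0^K$ by $O(m)$. Inequality (11) gives $c_1\beta\le O(m)+O(c\beta)$. For small $c$, this forces $m$ to exceed a fixed fraction of $\beta$, which is (12). ∎

These results span the crossover described in Ref. [5]. At weak coupling the mismatch stays finite. The sum rule even fails maximally there: for the time $\tau_j$ closest to $\theta=\pi/2$, Eq. (13) sends the product (4) to zero. At strong coupling the bound (12) falls as $(V_0/\Omega)^2$ but never vanishes. A potential description of the Kapitza-Dirac type can therefore hold only as an approximation.

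As an application, two incident momenta suffice to exclude all potentials without gain. Let $\Gamma=-\mathrm{Im}\,W\ge0$, and suppose that $\alpha\le\eta<1$ throughout the pulse at $p_1$ and $p_2$ only. At these momenta, $|\psi(x)|^2/T$ lies between $(1-\eta)^2/(1+\eta^2)$ and $(1+\eta)^2$. Since $-\dot T$ is twice the spatial average of $\Gamma|\psi|^2$,

$$-\ln T(p_1)\le\frac{(1+\eta)^2(1+\eta^2)}{(1-\eta)^2}\,[-\ln T(p_2)] .\tag{14}$$

Take $p_1=0$ and a small fixed $p_2\neq0$, which is off resonance because $\kappa>0$. In the limit of Theorem 4(a), $\eta\to0$ and $T(p_2)\to1$, while $T(0)\to\cos^2\theta$. The dressed lattice thus violates (14) by an unbounded factor. Such a test needs only time-of-flight images at two lattice velocities.

Our results concern noninteracting atoms and potentials that have the period of the lattice. Theorems 1 and 2 rule out exact agreement, while Theorem 4 allows errors but uses all momenta and all times up to $\tau$. We do not claim that its lower bounds are optimal. Determining $\mathcal D$ exactly, and including the collisional shifts neglected here, remain open.

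In summary, diffraction by a complex, time-dependent potential obeys a sum rule and, while the zeroth order dominates, a dispersion relation in the incident momentum. The microwave-dressed lattice breaks both. No potential of any strength reproduces its diffraction, at any nonzero coupling and lattice depth and for any detuning or pulse length.

---

[1] P. L. Kapitza and P. A. M. Dirac, Proc. Cambridge Philos. Soc. **29**, 297 (1933).

[2] A. D. Cronin, J. Schmiedmayer, and D. E. Pritchard, Rev. Mod. Phys. **81**, 1051 (2009).

[3] G. Borrmann, Phys. Z. **42**, 157 (1941).

[4] M. K. Oberthaler, R. Abfalterer, S. Bernet, J. Schmiedmayer, and A. Zeilinger, Phys. Rev. Lett. **77**, 4980 (1996).

[5] J. Reeves, L. Krinner, M. Stewart, A. Pazmiño, and D. Schneble, arXiv:1505.06085.

[6] L. Krinner, M. Stewart, A. Pazmiño, J. Kwon, and D. Schneble, Nature **559**, 589 (2018).

[7] J. Kwon, Y. Kim, A. Lanuza, and D. Schneble, arXiv:2109.02243.

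[8] A. Lanuza, J. Kwon, Y. Kim, and D. Schneble, arXiv:2108.11759.

[9] H. Feshbach, Ann. Phys. (N.Y.) **5**, 357 (1958).

[10] F. Perey and B. Buck, Nucl. Phys. **32**, 353 (1962).

[11] A. Abedi, N. T. Maitra, and E. K. U. Gross, Phys. Rev. Lett. **105**, 123002 (2010).

[12] K. Beauchard and E. Pozzoli, arXiv:2407.05698.

[13] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. II.

[14] H. Widom, Adv. Math. **21**, 1 (1976).

[15] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972).

[16] S. V. Manakov, Physica D **3**, 420 (1981).

[17] X. Zhou, Commun. Math. Phys. **128**, 551 (1990).
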